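\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\p{\partial}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\N{\mathcal N}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\intx{\mathring X}
\def\xo{X\times_0X}
\def\Xh{X^2_{0,\hbar}}
\def\ff{\mathrm{ff}}
\def\diag{\mathrm{Diag}}
\def\Id{\operatorname{Id}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ve{\varepsilon}

\begin{document}
\title[Resolvent and broken geodesics]{Resolvent and Broken Geodesics on Non-trapping Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
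We give a short construction of the semi-classical parametrix of Wang and of Chen and Hassell for the Laplacian on a non-trapping asymptotically hyperbolic manifold. Hadamard's parametrix is used near the diagonal, and Huygens' principle carries it through the caustics. The phase functions are explicit, and no calculus of Lagrangian distributions or of $0$-pseudodifferential operators is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a compact manifold with boundary, of dimension $n+1\ge2$, and let $g$ be an asymptotically hyperbolic metric on its interior $\intx$. By \cite{Gr}, there is a boundary defining function $x$ such that on a collar $\{x\le x_0\}\cong[0,x_0]\times\p X$
\[
g=\frac{dx^2+H(x,y,dy)}{x^2},
\]
with $H$ a smooth family of metrics on $\p X$. We suppose throughout that $g$ is non-trapping: no complete geodesic stays in a compact subset of $\intx$.

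Mazzeo and Melrose \cite{MM} continued the resolvent $(\Delta_g-\frac{n^2}4-\lambda^2)^{-1}$ of the positive Laplacian across the continuous spectrum; see also Guillarmou \cite{Gu}. Its behavior for large $\re\lambda$ and bounded $\im\lambda$ is governed by
\[
P(h,\sigma)=h^2\Big(\Delta_g-\frac{n^2}4\Big)-\sigma^2,\qquad h\in(0,1),\quad\sigma\in\Omega_\hbar=[1-\epsilon,1+\epsilon]\times i[-Ch,Ch],
\]
where $\epsilon\in(0,1)$ and $C>0$ are fixed. On three dimensional hyperbolic space, $P(h,\sigma)$ is inverted by the kernel $h^{-2}e^{-i\sigma r/h}/(4\pi\sinh r)$, with $r$ the distance. When there are conjugate points, the graph of $dr$ has to be replaced by the Lagrangian
\[
\Lambda=\{(z,z',\zeta,-\zeta'):\ |\zeta'|_g=1,\ (z,\zeta)=\exp(tH_p)(z',\zeta')\text{ for some }t\ge0\},\qquad p=\tfrac12|\zeta|_g^2 .
\]
The parametrix is described on a space $\Xh$ with faces $\cL,\cR,\cF,\cS,\cA$. This space and the operator classes are defined in Section 3. Our purpose is a new proof of the main theorem of Wang \cite{W}.

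\begin{theorem}\label{main}
There are $\kappa\ge0$ and operators $G(h,\sigma)$, $E(h,\sigma)$, defined for $h\in(0,1)$, $\sigma\in\Omega_\hbar$ and with kernels holomorphic in $\sigma$, such that $P(h,\sigma)G(h,\sigma)=\Id+E(h,\sigma)$ and
\[
G\in\Psi_{0,\hbar}^{-2,\frac n2+i\frac\sigma h,-\frac n2-1-\kappa,\frac n2+i\frac\sigma h}(X,\Lambda),\qquad
\beta_\hbar^*E\in\rho_\cS^\infty\rho_\cA^\infty\rho_\cF^\infty\rho_\cL^\infty\rho_\cR^{\frac n2+i\frac\sigma h}C^\infty(\Xh).
\]
\end{theorem}

The error is stated as in \cite[\S4.1]{W}; the introduction of that paper interchanges $\cL$ and $\cR$. The operator class needs a correction in one situation. In \cite{W}, all phases away from the diagonal have the form $-\log\rho_L-\log\rho_R+F$, with $F$ smooth on $\xo$. We obtain exactly this form if no geodesic has both its ends at the same point of $\p X$. Such \emph{returning} geodesics can occur, and then phases of this form cannot parametrize $\Lambda$; see Appendix B. Theorem \ref{main} covers this case as well, because Definition \ref{class} keeps the long geodesics on $X\times X$. To our knowledge, that device is due to Chen and Hassell.

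For small perturbations of hyperbolic space, the theorem was proved by Melrose, S\'a Barreto and Vasy \cite{MSV}. The general case is due to Wang and, independently, to Chen and Hassell \cite{CH}. S\'a Barreto and Wang \cite{SW2} allow variable curvature at infinity. These proofs first analyze all of $\Lambda$ up to the corners of $\xo$, which for \cite{W} is done in the separate paper \cite{SW1}. They then solve transport equations on $\Lambda$ through the caustics. Near the diagonal they use an elliptic parametrix, followed by the model problem of \cite{MSV} at $\cS$ or by intersecting Lagrangian distributions, and at $\cF$ they rely on \cite{MM}. Vasy's method \cite{V} gives high energy estimates without a parametrix, for even metrics.

Our proof rests on three observations.
\begin{enumerate}
\item Only short geodesics have to be studied on $\xo$. They are perturbations of circular arcs, and one application of the implicit function theorem treats the whole front face, corners included.
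\item The Laplace transform of Hadamard's wave parametrix solves the problem at the diagonal and at $\cS$ in one step.
\item A spherical wave is a superposition of spherical waves with centers further along the rays. Repeating this finitely often passes all the caustics, using only the scalar transport equation along short geodesics.
\end{enumerate}
At $\cF$ we remove the error order by order as in \cite{MM}, and we prove the model lemma directly, with uniformity in $h$. Besides the normal form of $g$ and textbook analysis, we quote only Hadamard's local construction and the wave kernel of hyperbolic space.

Several ingredients have a history. The rescaled geodesic flow appears in \cite{MSV,CH,GGSU}, and \cite{GGSU} also studies short geodesics by scaling. Symmetry in the two factors is used at the right face in \cite{W}. Broken geodesics go back to Morse \cite[\S16]{Mi}, and Chaperon \cite{Ch} adapted them to generating functions. Huygens' principle is a known way to pass caustics in numerical work; see \cite{WCBQ}.

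\section{The Lagrangian and broken geodesics}

\subsection{Geodesic arcs}
Let $\diag\subset X\times X$ be the diagonal and $\xo$ the blow-up of $X\times X$ at $\p\diag$. Primes refer to the right factor. Put
\[
Q=\{m=(x,Y,x'):\ x,x'\ge0,\ Y\in\R^n\}.
\]
Coordinates near the front face $\ff$ are $(\ve,m,y')$, where $(x,y-y',x')=\ve m$ and $|m|=1$. If $\rho_\ff$ defines $\ff$, then $\rho_L=x/\rho_\ff$ and $\rho_R=x'/\rho_\ff$ define the other two faces $L$ and $R$. The lifted diagonal $\diag_0$ meets neither of them.

Write covectors in the collar as $\xi\,dx/x+\eta\,dy$, and let $|\eta|^2=H^{ij}\eta_i\eta_j$. Then $2p=\xi^2+x^2|\eta|^2$, and the vector field $x^{-1}H_p$ is smooth up to $x=0$:
\begin{equation}\label{flow}
\dot x=\xi,\qquad\dot y=xH^{-1}\eta,\qquad\dot\xi=-x|\eta|^2-\tfrac12x^2\p_x|\eta|^2,\qquad\dot\eta=-\tfrac12x\,\p_y|\eta|^2 .
\end{equation}
An \emph{arc} from $z'$ to $z$ is an integral curve of $x^{-1}H_p$ on $0\le\tau\le1$, starting over $z'$ and ending over $z$, with $x>0$ for $0<\tau<1$. It is a geodesic of $g$, run at constant speed for the metric $x^2g$, and its ends may lie on $\p X$. We write $\ell=\sqrt{2p}$ for its $x^2g$-length and $r$ for its $g$-length. Reversed arcs and sub-arcs are arcs after reparametrization.

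\begin{lemma}\label{short}
There is $\delta>0$ with the following properties. Call an arc short if $\ell<6\delta$.
\begin{enumerate}
\item A short arc is determined by its ends $(z,z')$, and $(z,z')\notin\p\diag$. These pairs, together with $\p\diag$, form an open neighborhood $U$ of $\diag$.
\item The arc depends smoothly on $(z,z')\in U\setminus\diag$. The function $\ell$, set equal to zero on $\diag$, is continuous on $U$, and $\{\ell\le c\}$ is compact for $c<6\delta$.
\item On the lift $U_0$ of $U$ to $\xo$,
\begin{equation}\label{dist}
r=-\log\rho_L-\log\rho_R+F,\qquad F\in C^\infty(U_0\setminus\diag_0).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By compactness of $\diag$, it is enough to construct such a family of arcs near each $(z_0,z_0)$, and to show that it contains every sufficiently short arc with ends near $z_0$. For $z_0\in\intx$ the exponential map does this. Let $z_0=(0,y_0)$. Choose coordinates in which $H(0,y_0)$ is Euclidean, and extend $H$ smoothly to small negative $x$.

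\emph{Existence.} Substituting $(\ve x,y'+\ve y,\ve\xi,\eta)$ for $(x,y,\xi,\eta)$ turns \eqref{flow} into the same system for $H(\ve x,y'+\ve y)$. When $\ve=0$ and $y'=y_0$, the covector $\eta$ is constant and, with $\theta=|\eta|$,
\[
x(\tau)=a\cos\theta(\tau-\tfrac12)+b\,\theta^{-1}\sin\theta(\tau-\tfrac12),\qquad\dot y=x\eta .
\]
A solution from $(x',0)$ to $(x,Y)$ therefore satisfies
\[
(x+x',Y)=2a\Big(\cos\frac\theta2,\ \frac\eta\theta\sin\frac\theta2\Big),\qquad x-x'=\frac{2b}\theta\sin\frac\theta2 .
\]
In the first formula $2a$ is the radius and $\eta/2$ is a normal coordinate on the unit sphere of $\R^{n+1}$. So $(a,b,\eta)\mapsto m=(x,Y,x')$ is a diffeomorphism of $\{a>0,\ \theta<2\pi\}$ onto an open set containing $Q\setminus0$. The zeros of $x(\tau)$ are simple and $\pi/\theta$ apart. Hence the arcs are the solutions with $a>0$, $\theta\le\pi$ and $x,x'\ge0$, and they correspond exactly to $Q\setminus0$.

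Apply the implicit function theorem over the compact set $\{m\in Q:|m|=1\}$. For $(\ve,y')$ near $(0,y_0)$, there is a unique solution with ends $m$ near the model arc, and it is smooth in $(\ve,m,y')$. It is an arc, because the model function $x(\tau)$ can vanish only at $\tau=0,1$, and only to first order. On $\diag_0$ it is constant, and its unscaled length $\ell$ is $O(\ve)$.

\emph{Uniqueness.} Take a sequence of arcs with $\ell\to0$ and ends tending to $z_0$. Since $\frac d{d\tau}|\eta|^2=\xi\p_x|\eta|^2$, the norm $|\eta|$ varies along each arc by a factor $1+O(\ell)$. Also $\ddot x=-(1+O(x))|\eta|^2x$ and $x>0$ on $(0,1)$, so $\eta$ is bounded by Sturm comparison. Rescale by $x'+\ell$. A subsequence converges to a model solution with $x(\tau)\ge0$ and $x'+\ell=1$, which must be a model arc. Its ends lie in $Q\setminus0$, so we may instead rescale to make $|m|=1$. By local uniqueness, the subsequence eventually belongs to our family.

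\emph{Length.} The integral $r=\int_0^1\ell\,d\tau/x$ is unchanged by scaling. In the scaled variables, $\ell$ is smooth and positive off $\diag_0$, and $\dot x=\xi$ gives
\[
r+\log x(0)+\log x(1)=2\log x(\tfrac12)+\int_0^{1/2}\frac{\ell-\xi}x\,d\tau+\int_{1/2}^1\frac{\ell+\xi}x\,d\tau .
\]
We have $(\ell\mp\xi)/x=x|\eta|^2/(\ell\pm\xi)$. Moreover $\xi(0)=\ell$ if $x(0)=0$, and $\xi(1)=-\ell$ if $x(1)=0$. So both integrands are smooth in $(\tau,\ve,m,y')$. The scaled heights $x(1)$ and $x(0)$ define $L$ and $R$, which proves \eqref{dist}.
\end{proof}

The non-trapping assumption is used only in the next lemma.

\begin{lemma}\label{bounded}
The lengths $\ell$ of all arcs are bounded by a constant $\ell_{\max}$.
\end{lemma}

\begin{proof}
Run the arc at unit speed. If $x_0\le\frac12$ is small, then \eqref{flow} gives in the collar
\[
\ddot x\le-\tfrac12x|\eta|^2=-\frac{1-\dot x^2}{2x}\le-(1-\dot x^2),\qquad\text{hence}\qquad\frac d{d\tau}\big((x-1)\dot x\big)\ge\tfrac12 .
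\]
So each passage through the collar has length at most $4$. By concavity, the arc meets $\{x\ge x_0\}$ in a single interval. If these intervals could be arbitrarily long, a limit of their midpoints in the unit cotangent bundle would generate a complete geodesic in $\{x\ge x_0\}$.
\end{proof}

\subsection{Phase functions}
From now on $r(z,z')$ and $\ell(z,z')$ refer to the short arc. Both are symmetric. By the first variation formula, $d_zr$ and $-d_{z'}r$ are the unit covectors of the arc at $z$ and $z'$. By \eqref{dist}, $r+\log x+\log x'$ is smooth on $U\setminus\diag$. So the differential of $r$ at an interior end stays smooth when the other end reaches $\p X$. Set
\[
S(w,w')=r(w,w')+\big(\ell(w,w')-2\delta\big)^2 .
\]
The second term will keep the break points from sliding along the geodesic.

\begin{lemma}\label{step}
The set $\{\ell=2\delta\}\subset\intx\times X$ has an open neighborhood $O\subset U\setminus\diag$ in $\intx\times X$ on which $\p_w\p_{w'}S$ is invertible, and on which $|d_wS|_g=1$ only if $\ell=2\delta$.
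\end{lemma}

\begin{proof}
Since $|d_wr|_g=1$ and $\langle d_wr,d_w\ell\rangle_g=x(w)>0$,
\[
|d_wS|_g^2-1=4(\ell-2\delta)\big(x(w)+(\ell-2\delta)|d_w\ell|_g^2\big).
\]
This gives the second claim. Suppose that $\ell=2\delta$ and that $v\in T_{w'}X$ annihilates $d_wS$. Applying $v$ to the identity gives $v\ell=0$, and therefore $v(d_wr)=0$. But $w'$ is a smooth function of $(w,d_wr,\ell)$, being the end of the arc with initial covector $-\ell\,d_wr$. Hence $v=0$.
\end{proof}

For $k\ge0$, put $w_0=z'$ and $w=(w_1,\dots,w_k)\in\intx^k$, and define
\begin{gather*}
\phi_k(z,z',w)=r(z,w_k)+\sum_{i=1}^kS(w_i,w_{i-1})\\
\text{on }\ \cD_k=\{(z,w_k)\in U\setminus\diag,\ \ (w_i,w_{i-1})\in O\text{ for }1\le i\le k\}.
\end{gather*}

\begin{prop}\label{phase}
The function $\phi_k+\log x+\log x'$ is smooth on $\cD_k$, and it is a non-degenerate phase function up to the boundary. Its critical points in $w$ correspond to the arcs from $z'$ to $z$ with $0<\ell-2k\delta<6\delta$, the point $w_i$ lying at length $2i\delta$ from $z'$. Over $\intx\times\intx$, each $\phi_k$ parametrizes the corresponding part of $\Lambda$, and finitely many of them cover the part $t>0$.
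\end{prop}

\begin{proof}
Smoothness follows from \eqref{dist}. At a critical point, $d_{w_k}S(w_k,w_{k-1})=-d_{w_k}r(z,w_k)$ is a unit covector. By Lemma \ref{step}, $\ell(w_k,w_{k-1})=2\delta$. So $dS=dr$ at $(w_k,w_{k-1})$, and the two arcs meet at $w_k$ without a corner. The same argument now applies at $w_{k-1}$, and so on down to $w_1$. Conversely, an arc marked in this way is a critical point, and there $d_z\phi_k$ and $-d_{z'}\phi_k$ are its unit covectors at the ends.

The Jacobian of $(\p_{w_1}\phi_k,\dots,\p_{w_k}\phi_k)$ with respect to $(w_0,\dots,w_{k-1})$ is block triangular, with invertible diagonal blocks $\p_w\p_{w'}S$. This proves non-degeneracy. The last claim follows from Lemma \ref{bounded}.
\end{proof}

\section{Semi-classical operators and symbols}

\subsection{The operator spaces}
Following \cite{MSV}, let $\Xh$ be the blow-up of $\xo\times[0,1)_h$ at $\diag_0\times\{0\}$, and let $\beta_\hbar$ be its projection to $X\times X\times[0,1)$. The new face is $\cS$. The lifts of $L$, $R$, $\ff$, $\{h=0\}$ and $\diag_0$ are $\cL$, $\cR$, $\cF$, $\cA$ and $\diag_\hbar$. Kernels are taken with respect to the volume form of $g$. We write $\sigma=\alpha+ih\beta$ and treat $\alpha,\beta$ as bounded smooth parameters.

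The space $\Psi^{-2}_{0,\hbar}(X)$ consists of the kernels $K$ for which $\rho_\cS^{n+1}\beta_\hbar^*K$ is conormal of order $-2$ to $\diag_\hbar$, smoothly up to $\cS$ and $\cF$, and vanishes to infinite order at the other faces.

\begin{definition}\label{class}
A kernel belongs to $\Psi_{0,\hbar}^{-2,\frac n2+i\frac\sigma h,-\frac n2-1-\kappa,\frac n2+i\frac\sigma h}(X,\Lambda)$ if it is the sum of an element of $\Psi^{-2}_{0,\hbar}(X)$ and finitely many terms of the following types.
\begin{enumerate}
\item[(a)] $e^{-i\sigma r/h}(\rho_\cL\rho_\cR)^{\frac n2}\rho_\cA^{-\frac n2-1}\rho_\cS^{-n-1}b$, where $b\in C^\infty(\Xh)$ is supported over a compact subset of $U$.
\item[(b)] $h^{-\frac n2-1-\frac N2}(xx')^{\frac n2}\int_{\R^N}e^{-i\sigma\phi/h}b\,d\theta$, of size $O\big(h^{-\frac n2-1-\kappa}(xx')^{\frac n2-\beta}\big)$. Here $b$ is smooth on $X\times X\times\R^N\times[0,1)$ and compactly supported in $\theta$, the function $\phi+\log x+\log x'$ is smooth near its support, and $\phi$ is a non-degenerate phase parametrizing a part of $\Lambda$.
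\item[(c)] $(xx')^{\frac n2+i\frac\sigma h}b$, where $b\in h^\infty C^\infty(X\times X\times[0,1))$.
\end{enumerate}
\end{definition}

As in \cite{MSV}, regularity is required of the amplitudes, since the oscillating factor is not conormal at $\cA$. When there is no returning geodesic, we will also arrange that
\begin{equation}\label{extra}
\text{$b$ vanishes near $\p\diag$ in (b), and to infinite order at $\p\diag$ in (c).}
\end{equation}
Then $x,x'$ can be replaced by $\rho_L,\rho_R$ in (b) and (c), with all phases and amplitudes smooth on $\xo$ apart from the displayed logarithms and powers. This is the form used in \cite{W}.

\subsection{Symbols}
The construction depends on $h$ and $\sigma$ only through
\[
s=\frac n2+i\frac\sigma h,\qquad P_s=\Delta_g-s(n-s)=h^{-2}P(h,\sigma).
\]
We let $s$ range over the whole half-plane $\im s>0$. All estimates are uniform in each half-strip $\{|\re s|\le C,\ \im s\ge1/C\}$. Let $M$ be a manifold with corners. A holomorphic family $a(s)\in C^\infty(M)$ is called
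\begin{itemize}
\item \emph{tempered} if each seminorm grows at most polynomially in $s$;
\item a \emph{symbol} if it has an expansion $a\sim\sum_{j\ge0}a_js^{-j}$ in $C^\infty(M)$;
\item \emph{negligible}, written $a\in\N(M)$, if $a\sim0$.
\end{itemize}
Multiplication by a tempered family preserves $\N(M)$. An example is $e^{sF}$ with $F$ real and smooth. Since $\N(M)$ is a Fr\'echet space, Borel's lemma at a boundary face holds in it. Fix $\psi\in C^\infty(\R)$ with $\psi(t)=1$ for $t\le2$ and $\psi(t)=0$ for $t\ge3$. We use five elementary facts.
\begin{enumerate}
\item[(S1)] A symbol is smooth in $(h,\alpha,\beta)$ down to $h=0$, and a negligible family vanishes there to infinite order. This follows from Cauchy's estimates for the remainders.
\item[(S2)] Every series $\sum a_js^{-j}$ is the expansion of a symbol. Take $s\int_0^\infty e^{-st}A(t)\,dt$ with $A=\sum\psi(t/t_j)a_jt^j/j!$ and $t_j\to0$ quickly. This preserves supports and symmetry.
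\item[(S3)] If $\phi$ is real, $a$ is tempered and compactly supported, and $d_w\phi\ne0$ on its support, then $\int e^{-s\phi}a\,dw$ is negligible.
\item[(S4)] Let $\chi_+^\gamma(t)=t_+^\gamma/\Gamma(\gamma+1)$. If $b$ is smooth and compactly supported in $t$, then $s^{\gamma+1}\int e^{-st}\chi_+^\gamma b\,dt$ is a symbol (Watson's lemma). Indeed, expand $e^{ct}b$ at $t=0$ with $c$ large, use $\int e^{-(s+c)t}\chi_+^\gamma dt=(s+c)^{-\gamma-1}$, and integrate by parts in the remainder.
\item[(S5)] Let $k>0$ and $l\in\R$. If $b$ is tempered (negligible) on $[0,1]\times M$, then $\int_0^1t^{ks+l}b\,dt$ continues from large $\re s$ to a tempered (negligible) family. Integrate by parts: the denominators have modulus at least $k\im s$.
\end{enumerate}

\subsection{The action of the Laplacian}
The operator $P_s$ acts in $z$. We write $P_s'$ for the same operator in $z'$, and $K^t(z,z')=K(z',z)$.

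\begin{lemma}\label{conj}
On $U_0\setminus\diag_0$,
\begin{equation}\label{wkb}
P_s(e^{-sr}a)=\rho_Le^{-sr}(sTa+Da),\qquad T=2V+\mu,
\end{equation}
where $V=\rho_L^{-1}\nabla_zr$, $\mu=-\rho_L^{-1}(\Delta_gr+n)$ and $D=\rho_L^{-1}\Delta_g$ have smooth coefficients. The vector field $V$ is tangent to $\ff$ and $R$, and $V\rho_L=-1$ on $L$.
\end{lemma}

\begin{proof}
The formula follows from $|d_zr|_g=1$. If $Z$ is a smooth vector field on the left factor, then $xZ=\rho_L(\rho_\ff Z)$, and $\rho_\ff Z$ lifts to a smooth vector field tangent to $\ff$ and $R$. The operators $\nabla$ and $\Delta_g$ are built from the fields $xZ$, with no term of order zero. With \eqref{dist}, this shows that $V$ and $D$ are smooth and that $V$ is tangent to $\ff$ and $R$. Next, $r=-\log x-\log x'+2\log\rho_\ff+F$ and $\Delta_g\log x\in n+xC^\infty$, so $\mu$ is smooth. Finally $1=\rho_LVr=-V\rho_L+O(\rho_L)$.
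\end{proof}

In particular $P_s$ maps $\rho_\ff^j(\rho_L\rho_R)^s\N(U_0)$ into $\rho_L$ times the same space. On $U\setminus\diag$ we may use $x$ in place of $\rho_L$ in Lemma \ref{conj}, and then $V\ell=1$.

\begin{lemma}\label{indicial}
Let $M$ be compact and $f\in x^{s+1}\N(X\times M)$. There is $u\in x^{s+1}\N(X\times M)$ with $P_su-f\in x^\infty\N(X\times M)$. If $x^{-s-1}f$ vanishes to infinite order at a point of $\p X\times M$, so does $x^{-s-1}u$.
\end{lemma}

\begin{proof}
For $a\in\N$ and integers $k\ge0$,
\[
P_s(x^{s+k}a)\in-k(2s-n+k)\,x^{s+k}a+x^{s+k+1}\N ,
\]
and $|2s-n+k|\ge2\im s$. This determines the Taylor coefficients of $x^{-s-1}u$ at $x=0$ one after another, as differential operators on $\p X$ applied to those of $x^{-s-1}f$. Apply Borel's lemma.
\end{proof}

\section{Construction of the parametrix}

We first solve $P_sG=\Id$ on $U$, up to a negligible error that is flat at $\ff$. We then cut off and remove the resulting error along the long geodesics.

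\subsection{At $\diag_\hbar$ and the face $\cS$}
In the coordinates $(x/x',(y-y')/x')$, the metric of the left factor is a family of metrics smooth in $z'$ up to $x'=0$. So for some $r_0>0$, normal coordinates $v$ centered at $z'$ give smooth local coordinates $(v,z')$ on the neighborhood $\{r<4r_0\}$ of $\diag_0$ in $U_0$, with $r=|v|$.

We recall Hadamard's construction \cite[\S17.4]{H}. Let $E_k(t,v)$ be the distribution supported in $t\ge|v|$ whose Fourier transform in $v$ is $(-\p/\p|\zeta|^2)^k(|\zeta|^{-1}\sin t|\zeta|)$ for $t\ge0$. It is homogeneous of degree $2k-n$, and for $t>0$ it is a non-zero multiple of $\chi_+^{k-n/2}(t^2-|v|^2)$. Put $A=\Delta_g-\frac{n^2}4$. There are smooth functions $u_k(v,z')$ such that for every $N$
\begin{equation}\label{had}
(\p_t^2+A)\sum_{k\le N}u_kE_k=\delta_{t=0}\Id+(Au_N)E_N .
\end{equation}
They are $u_0=(\det g_{ij}(v))^{-1/4}$ and $u_k=-u_0\int_0^1\tau^{k-1}(Au_{k-1}/u_0)(\tau v,z')\,d\tau$, so they are smooth up to $\ff$.

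For $k\ge n$, $E_k$ is a multiple of $(t^2-r^2)^{k-n}E_n$. Borel's lemma in the variable $t^2-r^2$ thus sums the series to
\[
W=\sum_{k<n}u_kE_k+\tilde u(t^2-r^2,v,z')E_n,\qquad\tilde u\text{ smooth}.
\]
The difference between $W$ and the $N$-th partial sum becomes arbitrarily smooth as $N$ grows. By \eqref{had}, $(\p_t^2+A)W-\delta_{t=0}\Id$ is smooth.

The $u_k$ are symmetric (compare \cite{Mo}). Indeed, for $0<t<4r_0$, Duhamel's formula shows that $W$ differs from the symmetric kernel of $A^{-1/2}\sin(tA^{1/2})$ by a function smooth over $\intx\times\intx$. So $W-W^t$ is smooth at $t=r>0$, and this gives $u_k=u_k^t$ by induction on $k$. We may therefore take $W$ symmetric. Define
\[
G_{\rm H}=\int e^{-(s-\frac n2)t}\,\psi(t/r_0)\,W\,dt .
\]
Where $r<2r_0$, the kernel $P_sG_{\rm H}-\Id$ is the Laplace transform of a smooth function with compact support in $t$, so it is negligible. Where $r>0$, a translation in $t$ and (S4) give
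\begin{equation}\label{sym}
G_{\rm H}=s^{\frac n2-1}e^{-sr}a,\qquad a\sim\sum a_js^{-j}\text{ a symbol}.
\end{equation}

\begin{lemma}\label{near}
The kernel $\psi(r/2h)h^{-2}G_{\rm H}$ lies in $\Psi^{-2}_{0,\hbar}(X)$, and $(1-\psi(r/2h))h^{-2}G_{\rm H}$ is of type {\rm(a)}.
\end{lemma}

\begin{proof}
The kernel $G_{\rm H}$ is a finite sum of terms $I=\int e^{-i\alpha t/h}b(t,v,z')E_k(t,v)\,dt$, where $b$ is smooth, includes the factor $e^{\beta t}$, and vanishes for $t\ge3r_0$. For bounded $Z=v/h$, the coordinates on $\Xh$ are $(h,Z,z')$, and
\[
h^{-2}I=h^{2k-n-1}\int e^{-i\alpha\tau}b(h\tau,hZ,z')E_k(\tau,Z)\,d\tau .
\]
Split the integral with $\psi(\tau)$. For $B\in C_c^\infty(\R)$, integration by parts shows that $\int_0^\infty B(\tau)|\zeta|^{-1}\sin\tau|\zeta|\,d\tau$ is a classical symbol in $\zeta$ of order $-2$. So the piece with $\psi$ has the form $\int e^{iZ\cdot\zeta}q\,d\zeta$, with $q$ of order $-2-2k$ in $\zeta$ and smooth in $(h,Z,z')$. In the other piece, $E_k$ is a distribution in $\tau$ depending smoothly on $Z$. For large $\tau$, every $(h,Z,z')$-derivative of $bE_k$ satisfies symbol estimates in $\tau$ uniformly in $h$. Integration by parts shows that this piece is smooth. This proves the first claim.

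For $r\ge4h$ we use the coordinates $\rho_\cS=r$, $\rho_\cA=h/r$, $v/r$ and $z'$. With $t=r(1+\tau)$ and $\gamma=k-\frac n2$,
\[
I=\mathrm{const}\cdot r^{2\gamma+1}e^{-i\alpha r/h}\int e^{-i\alpha\tau/\rho_\cA}\chi_+^\gamma(\tau)(2+\tau)^\gamma\,b(r+r\tau,v,z')\,d\tau .
\]
The integral lies in $\rho_\cA^{\gamma+1}C^\infty$, by (S4) and (S1) near $\tau=0$ and by the same integration by parts elsewhere. Hence $h^{-2}I\in e^{-i\sigma r/h}\rho_\cS^{2k-n-1}\rho_\cA^{k-\frac n2-1}C^\infty$.
\end{proof}

\subsection{At the face $\cA$: short geodesics}
By \eqref{wkb}, the coefficients in \eqref{sym} satisfy
\begin{equation}\label{transport}
Ta_0=0,\qquad Ta_{j+1}=-Da_j
\end{equation}
for $0<r<2r_0$. Along the backward flow of $\nabla_zr$, the function $r$ decreases at unit rate and $\ell$ does not increase. The sets $\{\ell\le c,\ r_0\le r\le C\}$ are compact and miss $L\cup R$, so this flow reaches $\{r<2r_0\}$. Hence \eqref{transport} extends the $a_j$ from $\{0<r<2r_0\}$ to smooth functions on $U_0\setminus(\diag_0\cup L\cup R)$.

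The extensions are symmetric. To see this, note that a formal series $e^{-sr}\sum_{j\ge j_0}c_js^{-j}$ which is annihilated by $P_s$ and vanishes for $r<2r_0$ is zero, since its leading coefficient solves $Tc=0$. Let $\mathbf a=e^{-sr}\sum a_js^{-j}$. The remark applies to $P_s'\mathbf a$, because $P_s'$ commutes with $P_s$ and $G_{\rm H}$ is symmetric. Thus $P_s\mathbf a^t=0$, and the remark applies again to $\mathbf a-\mathbf a^t$.

Since $V$ is transversal to $L$ and tangent to the other faces, \eqref{transport} and induction show that the $a_j$ are smooth up to $L\setminus R$. By symmetry they are smooth up to $R\setminus L$. A second use of \eqref{transport} gives smoothness up to $L\cap R$.

By (S2), choose a symmetric symbol $\tilde a\sim\sum a_js^{-j}$ on $U_0\setminus\diag_0$, and put
\[
G_{\rm loc}=\psi(2r/r_0)G_{\rm H}+\big(1-\psi(2r/r_0)\big)s^{\frac n2-1}e^{-sr}\tilde a .
\]
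The two kernels being glued differ by a negligible one on the overlap. Therefore
\begin{equation}\label{loc}
G_{\rm loc}=G_{\rm loc}^t,\qquad f:=P_sG_{\rm loc}-\Id\in\rho_L(\rho_L\rho_R)^s\N(U_0).
\end{equation}

\subsection{At the face $\cF$}
The model of $P_s$ on $Q$ is the hyperbolic operator
\[
P_0=-(x\p_x)^2+nx\p_x-x^2\textstyle\sum\p_{Y_i}^2-s(n-s).
\]
On $Q$, transposition means $u^t(x,Y,x')=u(x',-Y,x)$. The operator $P_0'u=(P_0u^t)^t$ commutes with $P_0$.

\begin{lemma}\label{model}
Let $f\in x^{s+1}x'^s\N(Q\setminus0)$ be homogeneous of integer degree $j\ge0$, with $P_0'f=P_0f^t$. Then $P_0u=f$ for some symmetric $u\in(xx')^s\N(Q\setminus0)$, homogeneous of degree $j$. The same holds with a smooth parameter in a compact manifold.
\end{lemma}

\begin{proof}
Write $z=(x,Y)$. Let $\B$ be the closed half-space together with the point $\infty$, near which $z/|z|^2$ is a coordinate. This is compactified hyperbolic space, with boundary defining function $\rho=x/(1+|z|^2)$.

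\emph{A solution.} Choose $\varphi\in C_c^\infty(\{0<|m|<\frac12\})$ with $\int_0^\infty\varphi(m/\tau)\,d\tau/\tau=1$. By Lemma \ref{ball}, with $x'$ as a parameter, there is $w\in\N(\B\times[0,\infty))$ such that $P_0((\rho x')^sw)=\varphi f$. After multiplication by a cutoff, $w=0$ for $x'\ge1$. Put $u=(xx')^sJ$, where
\[
J=\int_0^\infty B(\tau,x'/\tau,z)\frac{d\tau}\tau,\qquad B(\tau,\theta,z)=\tau^j(\tau^2+|z|^2)^{-s}w(z/\tau,\theta).
\]
Thus $u(m)=\int_0^\infty\tau^j[(\rho x')^sw](m/\tau)\,d\tau/\tau$. For $2\re s>j$ the integral converges, $u$ is homogeneous of degree $j$, and $P_0u=f$ because $P_0$ commutes with dilations. The part $\tau\ge1$ of $J$ is
\[
\int_0^1t^{2s-j-1}(1+t^2|z|^2)^{-s}w(tz,tx')\,dt,
\]
which continues to an element of $\N(Q)$ by (S5). The part $\tau\le1$ is negligible on $\{x'>0\}$, since the integrand vanishes for $\tau\le x'$. So $u$ is defined for all $s$, and its homogeneity and the equation persist by analytic continuation.

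\emph{Behavior at $x'=0$.} Near such a point $z\ne0$, so $B$ is smooth and negligible for $(\tau,\theta)\in[0,1]^2$. The part $\tau\le1$ is $I(B)=\int_{x'}^1B(\tau,x'/\tau)\,d\tau/\tau$. Writing $B=B(0,0)+\tau B_1(\tau)+\theta B_2(\theta)+\tau\theta B_3(\tau,\theta)$ gives
\[
I(B)=-B(0,0)\log x'+\int_{x'}^1(B_1+B_2)(t)\,dt+x'I(B_3).
\]
Each derivative of $I(B_3)$ by $x'\p_{x'}$ and $\p_z$ is $O(|s|^{-\infty}(1+|\log x'|))$. Iterating, we get for every $N\ge1$
\begin{equation}\label{logs}
J=J_N+\log x'\sum_{k<N}c_k(z)x'^k,
\end{equation}
with $c_k$ negligible and $J_N=O(|s|^{-\infty})$ in $C^{N-1}$. It remains to show that $u$ is symmetric and that the $c_k$ vanish.

\emph{Symmetry.} Let $\re s>\frac n2+j+1$. By \eqref{logs} and homogeneity, the functions $u$, $u^t$, $P_0'u$ and $f^t$ are $O\big(|m|^j(xx'/|m|^2)^{\re s-1}\big)$. For fixed $x'>0$ they are thus $O(\rho^{\re s-1-j})$, and so lie in $L^2$ of hyperbolic space. There $P_0$ is injective, because $s(n-s)$ is not real. Now
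\[
P_0(P_0'u-f^t)=P_0'f-P_0f^t=0,
\]
so $P_0'u=f^t$. Transposing gives $P_0u^t=f=P_0u$, so $u^t=u$. By analytic continuation this holds for all $s$. Hence $J$ is smooth wherever $x>0$, and by \eqref{logs} every $c_k$ vanishes for $x>0$. By continuity the $c_k$ vanish identically, and $J\in\N(Q\setminus0)$.
\end{proof}

Suppose that \eqref{loc} holds with $f$ vanishing to order $j\ge0$ at $\ff$. In the variables $m=(x,y-y',x')$ and $y'$, its leading part is $f_j(m,y')=\lim_{\ve\to0}\ve^{-j}f(\ve m,y')$. Express $Y$ in an orthonormal frame for $H(0,y')$. In this limit $P_s$, $P_s'$ and transposition become their models on $Q$. The symmetry of $G_{\rm loc}$ gives
\[
P_s'f=P_sP_s'G_{\rm loc}-P_s\Id=P_sf^t,
\]
so Lemma \ref{model} applies to $f_j$, with $y'$ as a parameter. Patch the solutions with a partition of unity in $y'$, cut off near $\ff$, and average with the transpose. The result is a symmetric kernel in $\rho_\ff^j(\rho_L\rho_R)^s\N(U_0)$. Subtracting it from $G_{\rm loc}$ preserves \eqref{loc} and makes $f$ vanish to order $j+1$.

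By Borel's lemma we can subtract one element of $(\rho_L\rho_R)^s\N(U_0)$ so that $f$ is flat at $\ff$. We keep the name $G_{\rm loc}$. Functions flat at $\ff$ descend to $X\times X$, and so
\begin{equation}\label{flat}
P_sG_{\rm loc}-\Id=x^{s+1}x'^se,\qquad e\in\N(U)\text{ flat at }\p\diag .
\end{equation}

\subsection{At the face $\cA$: long geodesics}
Let $K=\{4\delta\le\ell\le5\delta\}$, a compact subset of $U\setminus\diag$. The following form of Huygens' principle moves the center of a spherical wave forward by $2\delta$.

\begin{lemma}\label{huygens}
Let $\Phi(z,w,w')=r(z,w)+S(w,w')-r(z,w')$. There is a smooth function $c(z,w,w')$ with compact support in
\[
\{(w,w')\in O,\ \ \delta<\ell(z,w)<4\delta,\ \ (z,w')\in U\setminus\diag\}
\]
such that $s^{\frac{n+1}2}\int e^{-s\Phi}c\,dw-1$ is negligible for $(z,w')$ near $K$.
\end{lemma}

\begin{proof}
The logarithms cancel, so $\Phi$ is smooth on this set, also when $z$ or $w'$ lies in $\p X$. For $(z,w')$ near $K$, let $w_*(z,w')$ be the point at length $2\delta$ from $w'$ on the short arc to $z$. It lies in $\intx$, depends smoothly on $(z,w')$, and satisfies $\delta<\ell(z,w_*)<4\delta$. At $w=w_*$ we have $\Phi=0$ and $d_w\Phi=0$. Differentiating the last identity in $w'$ gives
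\[
\p_w^2\Phi\cdot\p_{w'}w_*=-\p_w\p_{w'}S ,
\]
so $\p_w^2\Phi$ is invertible by Lemma \ref{step}.

By the Morse lemma with parameters, locally in $(z,w')$ there are coordinates $v$ centered at $w_*$ in which $\Phi$ is a fixed non-degenerate quadratic form $q(v)$. Let $\vartheta(v)$ be a cutoff equal to $1$ near $0$. Integration by parts gives
\[
\frac d{ds}\Big(s^{\frac{n+1}2}\int e^{-sq}\vartheta\,dv\Big)=-\tfrac12s^{\frac{n-1}2}\int e^{-sq}\,v\cdot\p_v\vartheta\,dv,
\]
which is negligible by (S3). So the expression in parentheses differs by a negligible function from its limit as $s\to i\infty$. This limit is a Fresnel integral $\gamma\ne0$. Take $c\,dw=\gamma^{-1}\vartheta\,dv$, and patch with a partition of unity in $(z,w')$.
\end{proof}

Write $\equiv$ for equality modulo $x^{s+1}x'^s\N(X\times X)$. Let $\chi=\psi(\ell/\delta-2)$, extended by zero to a smooth function on $X\times X$. It equals $1$ for $\ell\le4\delta$, and $d\chi$ is supported in $K$. Put $G_0=\chi G_{\rm loc}$ and $N_k=k(n+1)$. We construct
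\begin{equation}\label{Gk}
G_k=s^{\frac n2-1+\frac{N_k}2}\int e^{-s\phi_k}a^{(k)}dw\quad(k\ge1),\qquad
f_k=s^{\frac n2+\frac{N_k}2}\,x\int e^{-s\phi_k}b^{(k)}dw\quad(k\ge0),
\end{equation}
such that
\begin{equation}\label{march}
P_s(G_0+\dots+G_k)\equiv\Id-f_k .
\end{equation}
Here $a^{(k)}$ and $b^{(k)}$ are symbols with compact support in $\cD_k$, and $(z,w_k)\in K$ on the support of $b^{(k)}$.

We use \eqref{wkb} with $x$ in place of $\rho_L$. It shows that $f_0=-[P_s,\chi]G_{\rm loc}$ has the required form, and \eqref{march} for $k=0$ follows from \eqref{flat}.

Given $f_k$, insert the integral of Lemma \ref{huygens} with $(w,w')=(w_{k+1},w_k)$. Since $\phi_k+\Phi=\phi_{k+1}$,
\[
f_k\equiv s^{\frac n2+\frac{N_{k+1}}2}\,x\int e^{-s\phi_{k+1}}\,b^{(k)}c\,dw_1\cdots dw_{k+1}.
\]
The phase depends on $z$ only through $r(z,w_{k+1})$. So \eqref{wkb} applies under the integral, with $w_{k+1}$ as the center and $w_0,\dots,w_k$ as parameters. Solve
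\[
Ta+s^{-1}Da\sim b^{(k)}c,\qquad a=0\ \text{ for }\ell(z,w_{k+1})\le\delta,
\]
term by term, and sum with (S2). Each term solves a linear ordinary differential equation along the short arcs from $w_{k+1}$. Since $V\ell=1$ and $V$ is transversal to $\p X$, the solution is smooth on $\cD_{k+1}$. It vanishes for those $(w_0,\dots,w_{k+1})$ for which $b^{(k)}c$ vanishes identically. Hence, with $\chi=\chi(z,w_{k+1})$, the symbols
\[
a^{(k+1)}=\chi a,\qquad b^{(k+1)}=-2(V\chi)a-s^{-1}[D,\chi]a
\]
have the required supports. As $\chi=1$ on the support of $c$, we get $P_sG_{k+1}\equiv f_k-f_{k+1}$. This completes the induction.

Stop at a $k$ with $2k\delta\ge\ell_{\max}$. By Proposition \ref{phase}, $\phi_k$ has no critical points, even over the boundary, so $f_k\equiv0$ by (S3). With $G_{\rm far}=G_1+\dots+G_k$ we have
\begin{equation}\label{global}
P_s(G_0+G_{\rm far})\equiv\Id .
\end{equation}

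Suppose that there is no returning geodesic. Then no $\phi_i$ has a critical point over $\p\diag$. By compactness of the supports and (S3), $G_{\rm far}\in(xx')^s\N$ in a neighborhood of $\p\diag$. In this case we multiply $G_{\rm far}$ by a cutoff that vanishes near $\p\diag$ and equals $1$ outside a compact subset of that neighborhood. This preserves \eqref{global}, and by \eqref{flat} the error is now flat at $\p\diag$.

\subsection{At the face $\cL$}
Apply Lemma \ref{indicial}, with $M=X$, to $x'^{-s}$ times the error in \eqref{global}. We obtain $G_\infty\in x^{s+1}x'^s\N(X\times X)$ such that
\[
E:=P_s(G_0+G_{\rm far}+G_\infty)-\Id\in x^\infty x'^s\N(X\times X).
\]
Put $G(h,\sigma)=h^{-2}(G_0+G_{\rm far}+G_\infty)$. Then $P(h,\sigma)G=\Id+E$, and both kernels are holomorphic in $\sigma$. For $h\in(0,1)$ and $\sigma\in\Omega_\hbar$, the parameter $s$ stays in one half-strip. Up to positive factors, $x$, $x'$ and $h$ lift to $\rho_\cL\rho_\cF$, $\rho_\cR\rho_\cF$ and $\rho_\cS\rho_\cA$. So by (S1), $E$ has the form stated in Theorem \ref{main}.

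It remains to identify the terms of $G$. The difference $G_0-\chi G_{\rm H}$ is the sum of an element of $(\rho_L\rho_R)^s\N$ and of $s^{\frac n2-1}e^{-sr}$ times a symbol vanishing near $\diag_0$. By Lemma \ref{near}, \eqref{dist} and (S1), the cutoff $\psi(r/2h)$ splits $h^{-2}G_0$ into an element of $\Psi^{-2}_{0,\hbar}(X)$ and a term of type (a). The term $h^{-2}G_\infty$ is of type (c).

In \eqref{Gk}, $e^{-s\phi_k}$ is $(xx')^{n/2}e^{-i\sigma\phi_k/h}$ times a smooth function. By Proposition \ref{phase} and a partition of unity, $h^{-2}G_k$ is a finite sum of integrals as in (b). Let $2\kappa$ be the largest corank of $\p_w^2\phi_k$ at a critical point in the support of any $a^{(k)}$, boundary points included. Thus $\kappa$ measures the caustics, and $\kappa=0$ if there are none. Near each critical point, stationary phase applies in at least $N_k-2\kappa$ of the variables. This gives the bound in (b).

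Finally, if there is no returning geodesic, \eqref{extra} holds by the cutoff made above and the last statement of Lemma \ref{indicial}. Theorem \ref{main} is proved. \qed

\appendix
\section{The resolvent of hyperbolic space}

Let $\B$, $\rho$ and $P_0=\Delta_0-s(n-s)$ be as in Lemma \ref{model}, and let $r$ now be the hyperbolic distance. We use the classical fact \cite[Ch.~8, \S5]{T} that for $t>0$ the operator $W_0(t)=A_0^{-1/2}\sin(tA_0^{1/2})$, where $A_0=\Delta_0-\frac{n^2}4\ge0$, has kernel $c_n\chi_+^{-n/2}(\cosh t-\cosh r)$ with $c_n$ a constant.

\begin{lemma}\label{ball}
If $M$ is compact and $f\in\rho^{s+1}\N(\B\times M)$, then $P_0u=f$ for some $u\in\rho^s\N(\B\times M)$.
\end{lemma}

\begin{proof}
By Lemma \ref{indicial} we may assume $f\in\rho^\infty\N$. For $\re s>\frac n2$, a solution is $\int_0^\infty e^{-(s-\frac n2)t}W_0(t)f\,dt$. We split the integral with $\psi(t)$ and show that both pieces continue to elements of $\rho^s\N$. The equation then holds for all $s$.

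The smooth functions flat at $\p\B$ are those for which all the norms $\|\rho^{-N}\Delta_0^kf\|_{L^2}$ are finite, and these norms give their topology. For $t\le3$, the operator $W_0(t)$ is bounded on $L^2$, commutes with $\Delta_0$, and enlarges supports by at most $3$. Since $|\nabla\log\rho|\le1$, it is bounded in each of these norms. So the piece with $\psi$ lies in $\rho^\infty\N$.

In the kernel of the other piece, put $\omega=1/\cosh r$ and $1/\cosh t=q=\omega\tau$. The kernel becomes $\omega^sk(\omega,s)$, where
\[
k=\int_0^\infty\tau^{s-1}\chi_+^{-n/2}(1-\tau)\,b(\omega\tau,s)\,d\tau,\qquad
b(q,s)=c_n\big(1-\psi(t)\big)\frac{(1+\sqrt{1-q^2})^{\frac n2-s}}{\sqrt{1-q^2}} .
\]
The function $b$, extended by zero for $q\ge1$, is tempered on $[0,\infty)$. By (S5) near $\tau=0$, $k$ continues to a tempered family on $0\le\omega\le1$. Now $\omega=\rho(z)\rho(z')/d$, where
\[
d=\rho(z)\rho(z')+\frac{|z-z'|^2}{2(1+|z|^2)(1+|z'|^2)}\in C^\infty(\B\times\B).
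\]
Since $e^r\ge\rho(z')/\rho(z)$, we have $d\ge\frac12\rho(z')^2$. Hence every $z$-derivative of $\rho(z)^{-s}\omega^sk$ is $O(|s|^N\rho(z')^{-N})$ for some $N$. Integration against $f\in\rho^\infty\N$ absorbs both factors.
\end{proof}

\section{Returning geodesics}

Returning geodesics occur on non-trapping manifolds. On $\R^2$ take the metric $dt^2+f(t)^2d\theta^2$, where $f'>0$, $f=t$ near $0$, $f$ is a multiple of $e^t$ for large $t$, and $1\le f\le2$ on an interval of length $20$. It is asymptotically hyperbolic with $x=e^{-t}$. It is non-trapping, because radial geodesics escape and $\ddot t=J^2f'/f^3>0$ along a geodesic with Clairaut constant $J>0$. Such a geodesic sweeps out the angle
\[
2\int_{f>J}\frac{J\,dt}{f\sqrt{f^2-J^2}} .
\]
This is continuous in $J$, is at least $20/\sqrt3>2\pi$ for $J=1$, and tends to $0$ as $J\to\infty$. So it equals $2\pi$ for some $J$.

Now consider any geodesic with both ends at $y_0\in\p X$. By \eqref{flow}, near each end $y=y_0+O(x^2)$ is a smooth function of $x$. Let $z(\ve)$ be its point at height $2\ve$ near the final end, and $z'(\ve)$ its point at height $\ve$ near the initial end. The pair lifts to a smooth curve $m(\ve)$, $\ve\ge0$, in $\xo$, which meets $\ff$ away from $L$, $R$ and $\diag_0$. The geodesic defines a covector of $\Lambda$ over $m(\ve)$. By the first variation formula, its value on $dm/d\ve$ is the derivative of the length between the two points, namely $-2/\ve+O(1)$.

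This value would be bounded if $\Lambda$ were parametrized by finitely many phases $-\log\rho_L-\log\rho_R+F(m,\theta)$, with $F$ smooth up to $\ff$ and $\theta$ in a compact set. Thus the parametrization in \cite[Proposition 2.3]{W} requires the absence of returning geodesics, which is exactly the hypothesis under which we proved \eqref{extra}.

\begin{thebibliography}{99}

\bibitem{Ch} M. Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens.} C. R. Acad. Sci. Paris S\'er. I 298 (1984).

\bibitem{CH} X. Chen, A. Hassell, \emph{Resolvent and spectral measure on non-trapping asymptotically hyperbolic manifolds I: Resolvent construction at high energy.} Comm. Partial Differential Equations 41 (2016); arXiv:1410.6881.

\bibitem{Gr} C. R. Graham, \emph{Volume and area renormalizations for conformally compact Einstein metrics.} Rend. Circ. Mat. Palermo (2) Suppl. 63 (2000), 31--42.

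\bibitem{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov, G. Uhlmann, \emph{X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds.} arXiv:1709.05053.

\bibitem{Gu} C. Guillarmou, \emph{Meromorphic properties of the resolvent on asymptotically hyperbolic manifolds.} Duke Math. J. 129 (2005), 1--37.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential operators III.} Springer, 1985.

\bibitem{MM} R. Mazzeo, R. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature.} J. Funct. Anal. 75 (1987), 260--310.

\bibitem{MSV} R. Melrose, A. S\'a Barreto, A. Vasy, \emph{Analytic continuation and semiclassical resolvent estimates on asymptotically hyperbolic spaces.} Comm. Partial Differential Equations 39 (2014), 452--511.

\bibitem{Mi} J. Milnor, \emph{Morse theory.} Princeton University Press, 1963.

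\bibitem{Mo} V. Moretti, \emph{Proof of the symmetry of the off-diagonal heat-kernel and Hadamard's expansion coefficients in general $C^\infty$ Riemannian manifolds.} Comm. Math. Phys. 208 (1999).

\bibitem{SW1} A. S\'a Barreto, Y. Wang, \emph{The scattering relation on asymptotically hyperbolic manifolds.} arXiv:1410.6842.

\bibitem{SW2} A. S\'a Barreto, Y. Wang, \emph{High energy resolvent estimates on conformally compact manifolds with variable curvature at infinity.} arXiv:1511.05891.

\bibitem{T} M. Taylor, \emph{Partial differential equations II.} Springer, 1996.

\bibitem{V} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic spaces and high energy resolvent estimates.} arXiv:1104.1376.

\bibitem{W} Y. Wang, \emph{Resolvent and radiation fields on non-trapping asymptotically hyperbolic manifolds.} arXiv:1410.6936.

\bibitem{WCBQ} Y. Wei, J. Cheng, R. Burridge, J. Qian, \emph{Hadamard integrator for time-dependent wave equations: Lagrangian formulation via ray tracing.} arXiv:2308.09232.

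\end{thebibliography}
\end{document}
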